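\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\nmExt}{{\sf nmExt}}
\newcommand{\cor}{{\sf cor}}
\newcommand{\Rad}{{\sf Rad}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\pmo}{\{\pm1\}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\newtheorem{ftheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{A Short Proof of a Tight Entropy Lower Bound\\ for Non-Malleable Extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gur and Shinkar (2018) proved that a $t$-non-malleable extractor with error $\eps$ and seed length $d \geq 2\log(t)$ needs sources of min-entropy
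$k \geq \log(d) + 2\log(1/\eps) - \log\log(1/\eps) + \log(t) - O(1)$.
Their proof rests on a quantitative form of the linear programming bound for binary codes.

We give a short, self-contained proof of their theorem, which also removes the $\log\log(1/\eps)$ term. For $t=1$ the resulting bound matches the probabilistic construction of Dodis and Wichs up to an additive constant.

The idea is to test the extractor on a random source rather than a fixed one. No bound on codes of distance close to $1/2$ is then needed, and the main tools are Markov's inequality and the subtraction formula for $\tanh$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{seeded extractor}~\cite{NZ96} uses a short uniform seed to turn a sample from a weak random source into an almost unbiased bit. It is \emph{non-malleable}~\cite{DW09} if this bit still looks unbiased to an adversary who sees the seed, picks a different seed, and learns the output for that seed on the same sample. It is \emph{$t$-non-malleable}~\cite{CRS14} if the adversary may pick $t$ such seeds. These objects were introduced for privacy amplification, and they later became an ingredient of explicit two-source extractors~\cite{CZ16}.

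Dodis and Wichs~\cite{DW09} showed that non-malleable extractors with error $\eps$ and seed length $d$ exist for min-entropy $k = \log(d) + 2\log(1/\eps) + O(1)$. Ordinary extractors do without the $\log(d)$ term. Gur and Shinkar~\cite{GS18} proved that non-malleable ones cannot, and that the Dodis--Wichs bound is optimal up to an additive $\log\log(1/\eps) + O(1)$.

Their argument fixes one source and derives from it a code of relative distance $1/2 - 2\eps$. It then bounds the size of this code by a finite-length version of the MRRW bound~\cite{MRRW}, which they obtain from a spectral theorem of Navon and Samorodnitsky~\cite{NS09}. With a two-sided version of the first step, the second can be replaced by Alon's rank bound for perturbed identity matrices~\cite{Alo09}; this is the shortest earlier route that we know. Both routes depend on a rate bound for codes of distance near $1/2$. Both also lose the factor $\log(1/\eps)$ that separates this rate bound from the Gilbert--Varshamov bound.

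\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
Question: Can the entropy lower bound be proved without such a rate bound?
\end{minipage}}
\end{center}

We show that it can, and that the loss disappears as a result.

\subsection{Our results}

We prove the following form of the main theorem of~\cite{GS18}.

\begin{ftheorem}[Main result]\label{thm:main}
Let $n,k,d,t$ be positive integers with $k<n$ and $t \leq 2^{d/2}$, and let $0 < \eps \leq 2^{-10}$. Every $(k,\eps)$-$t$-non-malleable extractor $\nmExt \colon \zo^n \times \zo^d \to \zo$ satisfies
\[
d > \log(n-k) + 2\log(1/\eps) - 8
\qquad\text{and}\qquad
k \geq \log(d) + 2\log(1/\eps) + \log(t) - 18 \enspace.
\]
\end{ftheorem}

The hypotheses are those of~\cite[Theorem 1]{GS18}, with explicit constants.\footnote{In~\cite{GS18} the condition $k<n$ is part of the definition of a source. It is necessary: for $k=n$ and $d=n-1$, the inner product of $x$ and $(1,s)$ modulo $2$ is non-malleable with zero error.} The entropy bound is stronger by $\log\log(1/\eps)$. It is optimal up to an additive constant for $t=1$ by~\cite{DW09}, and for every fixed $t$ by the construction of Ben-Aroya et al.~\cite{BCDLS}. The bound on $d$ is due to Radhakrishnan and Ta-Shma~\cite{RT00}, and~\cite{GS18} quotes it from there. We include a one-paragraph proof, so that Theorem~\ref{thm:main} depends on no outside result.

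In place of the rate bound we use the following statement. For a code $\C \seq \pmo^L$, write $\Rad(\C) = \frac1L \E_z \max_{c \in \C} |\ip{z,c}|$, where $z \in \pmo^L$ is uniform.

\begin{ftheorem}\label{thm:code}
Let $0 < \gamma \leq 1/32$. If $\C \seq \pmo^L$ has relative distance at least $1/4$ and $\Rad(\C) \leq \gamma$, then $|\C| \leq 2e^{64\gamma^2 L}$.
\end{ftheorem}

Up to constants, Theorem~\ref{thm:code} is a special case of Talagrand's Sudakov minoration for Bernoulli processes~\cite{Tal93} (see~\cite[Theorem 2.7]{BL14}). We do not invoke that result, since this case has a direct proof of half a page.

\subsection{Technical overview}\label{sec:tech}

We describe the entropy bound for $t=1$. Fix a set $\Omega$ of $L = 2^{k+1}$ inputs, which is twice the size of a flat source. For a seed $s$, let $w_s \in \pmo^\Omega$ list the outputs of the extractor on $\Omega$, written as signs.

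\paragraph{Testing on a random source.}
The adversary may answer $s$ with the seed $s'$ that is most correlated with it. Hence, on any source and for a typical $s$, all the products $w_s w_{s'}$ with $s' \neq s$ are nearly balanced. A sign vector $z \in \pmo^\Omega$ is a signed sum of the indicators of at most four sources. So for every $z$,
\[
\E_s \max_{s' \neq s} |\ip{z, w_s w_{s'}}| = O(\eps L) \enspace.
\]
We use this inequality twice. Taking $z$ to be all ones shows that half of the vectors $w_s$ form a code $\C$ of distance at least $1/4$. Taking $z$ at random makes $z w_s$ uniform, and shows that $\Rad(\C) = O(\eps)$. Theorem~\ref{thm:code} now gives $d = O(\eps^2 2^k)$.

\paragraph{Bounding the code.}
Given $z$, pick a codeword $c$ with probability proportional to $e^{\lambda\ip{z,c}}$, where $\lambda = 16\gamma$. Each coordinate of $c$ that is still uncertain contributes $\Omega(\lambda)$ to the expectation of $\ip{z,c}$. This expectation is at most $\gamma L$, so few coordinates are uncertain. As the codewords are far apart, one of them must typically carry half of the probability. But the probabilities of any two codewords are typically within a factor $e^{O(\gamma^2 L)}$ of each other, so there are at most $2e^{O(\gamma^2 L)}$ codewords.

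\paragraph{Origins of the ideas.}
Viewing the vectors $w_s$ as codewords, and taking products of about $t/2$ of them when $t>1$, are ideas of Gur and Shinkar~\cite{GS18}. Claim~\ref{claim:parts} is a discrete analogue of Gaussian integration by parts for Gibbs averages, a standard tool in the theory of spin glasses. Chu and Raginsky~\cite[Lemma 2]{CR25} use the Gaussian identity together with Sudakov minoration to study soft maxima. The Bayesian lower bounds on suprema in~\cite{Zad26,LZ26} are similar in spirit. The block-and-Khintchine estimate in Section~\ref{sec:seed} is also a standard device. To our knowledge, the reduction from non-malleability to $\Rad(\C)$ and the resulting tight bound are new.

\subsection{Organization}
Section~\ref{sec:prelims} fixes notation and definitions. Section~\ref{sec:code} proves Theorem~\ref{thm:code}, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

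\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Logarithms are to base $2$. For real functions on a finite set, $\ip{f,g} = \sum_x f(x)g(x)$ and $\|f\|^2 = \ip{f,f}$, and $fg$ is the pointwise product. The indicator of a set $X$ is $\one_X$, and $U_m$ is uniform on $\zo^m$. A subscript on $\E$ denotes a uniformly random choice.

If $Y$ is a sum of $\ell$ independent uniform signs, then $\E Y^2 = \ell$ and $\E Y^4 \leq 3\ell^2$. H\"older's inequality $(\E Y^2)^3 \leq (\E|Y|)^2\, \E Y^4$ therefore gives Khintchine's estimate
\begin{equation}\label{eq:khintchine}
\E|Y| \geq \sqrt{\ell/3} \enspace.
\end{equation}

\subsection{Error correcting codes}
A \emph{code} of length $L$ is a non-empty set $\C \seq \pmo^L$. It has \emph{relative distance at least $1/4$} if distinct codewords $c,c'$ differ in at least $L/4$ coordinates, or equivalently, if they satisfy $\ip{c,c'} \leq L/2$.

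\subsection{Randomness extractors}
As in~\cite{GS18}, an \emph{$(n,k)$-source} is the uniform distribution on a subset of $\zo^n$ of size $2^k$. An \emph{adversarial function} is a map $\A \colon \zo^d \to \zo^d$ without fixed points.

\begin{definition}\label{def:nmext}
A function $\nmExt \colon \zo^n \times \zo^d \to \zo$ is a \emph{$(k,\eps)$-$t$-non-malleable extractor} if, for every $(n,k)$-source $X$ and all adversarial functions $\A_1,\dots,\A_t$, the tuples
\[
\Big(\nmExt(X,U_d),\ \big(\nmExt(X,\A_i(U_d))\big)_{i=1}^t,\ U_d\Big)
\quad\text{and}\quad
\Big(U_1,\ \big(\nmExt(X,\A_i(U_d))\big)_{i=1}^t,\ U_d\Big)
\]
are within total variation distance $\eps$. Here $X$, $U_d$ and $U_1$ are independent.
\end{definition}

\section{A coding bound via random signs}\label{sec:code}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Let $\lambda = 16\gamma \leq 1/2$. For $z \in \pmo^L$, define a probability distribution on $\C$ and its mean by
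\[
p_z(c) = \frac{e^{\lambda\ip{z,c}}}{\sum_{c' \in \C} e^{\lambda\ip{z,c'}}} \enspace,
\qquad
\mu(z) = \sum_{c \in \C} p_z(c)\, c \enspace.
\]

\begin{claim}\label{claim:parts}
$\E_z \ip{z,\mu(z)} \geq \frac{\lambda}{2} \E_z \big[L - \|\mu(z)\|^2\big]$.
\end{claim}

\begin{proof}
Fix a coordinate $i$ and the signs $z_j$ for $j \neq i$. Let $\mu_+$ and $\mu_-$ be the values of $\mu_i(z)$ at $z_i = 1$ and $z_i = -1$. Then
\[
\mu_+ - \mu_- = \tanh(2\lambda)\,(1 - \mu_+\mu_-) \enspace.
\]
Indeed, both sides vanish if all codewords agree at $i$. Otherwise, let $W_\pm$ be the sum of $\exp(\lambda\sum_{j \neq i} z_j c_j)$ over the codewords with $c_i = \pm1$, and write $W_+/W_- = e^{2a}$. Then $\mu_\pm = \tanh(a \pm \lambda)$, and the identity is the subtraction formula for $\tanh$.

Since $\tanh(2\lambda) \geq \lambda$ for $0 \leq \lambda \leq 1/2$, it follows that
\[
\E_{z_i}\big[z_i\mu_i(z)\big]
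= \frac{\mu_+ - \mu_-}{2}
\geq \frac{\lambda}{2}\Big(1 - \frac{\mu_+^2 + \mu_-^2}{2}\Big)
= \frac{\lambda}{2}\E_{z_i}\big[1 - \mu_i(z)^2\big] \enspace.
\]
Average over the other signs and sum over $i$.
\end{proof}

Let $M(z) = \max_c |\ip{z,c}|$ and $q(z) = \max_c p_z(c)$. The distance of the code gives
\[
\|\mu(z)\|^2 = \sum_{c,c'} p_z(c)p_z(c')\ip{c,c'}
\leq \frac L2 + \frac L2 \sum_c p_z(c)^2
\leq \frac L2\big(1 + q(z)\big) \enspace.
\]
Combining this with Claim~\ref{claim:parts},
\[
\gamma L \;\geq\; \E_z M(z) \;\geq\; \E_z \ip{z,\mu(z)} \;\geq\; 4\gamma L \cdot \E_z\big[1 - q(z)\big] \enspace,
\]
so $\E_z[1 - q(z)] \leq 1/4$. By Markov's inequality, each of the events $q(z) < 1/2$ and $M(z) > 2\gamma L$ has probability less than $1/2$. For a $z$ outside both events,
\[
\frac12 \;\leq\; q(z) \;\leq\; \frac{e^{\lambda M(z)}}{|\C|\, e^{-\lambda M(z)}} \;\leq\; \frac{e^{64\gamma^2 L}}{|\C|} \enspace. \qedhere
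\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\nmExt$ be as in the theorem, and put $K = 2^k$ and $D = 2^d$. For a seed $s$ and a set of seeds $I$, let
\[
w_s(x) = (-1)^{\nmExt(x,s)} \qquad\text{and}\qquad w_I = \prod_{s \in I} w_s \enspace.
\]
For $g \colon \zo^n \to \R$, define
\[
\cor_s(g) = \max\big\{\, |\ip{g,w_I}| \;:\; s \in I \seq \zo^d,\ |I| \leq t+1 \,\big\} \enspace.
\]
Each $\cor_s$ is a seminorm, being a maximum of absolute values of linear forms.

\subsection{Non-malleability as a correlation bound}

Both parts of the theorem use the extractor only through the next lemma.

\begin{lemma}\label{lem:cor}
Every set $X \seq \zo^n$ satisfies $\E_s \cor_s(\one_X) \leq 2\eps(|X| + 2K)$.
\end{lemma}

\begin{proof}
Suppose first that $|X| = K$. For each $s$, choose an admissible set $I_s$ and a sign $\sigma_s$ with $\cor_s(\one_X) = \sigma_s\ip{\one_X, w_{I_s}}$. Let $\A_1(s),\dots,\A_t(s)$ list $I_s \setminus \{s\}$, followed by arbitrary seeds other than $s$. The $\pm1$-valued test
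\[
(b,b_1,\dots,b_t,s) \;\mapsto\; \sigma_s \cdot (-1)^{b + b_1 + \dots + b_{|I_s|-1}}
\]
has mean $\E_s \cor_s(\one_X)/K$ on the first tuple in Definition~\ref{def:nmext}, and mean $0$ on the second. Hence $\E_s \cor_s(\one_X) \leq 2\eps|X|$.

The same bound holds when $|X| > K$, because $\one_X/|X|$ is the average of $\one_Y/K$ over the subsets $Y \seq X$ of size $K$. If $|X| < K$, then since $2^n \geq 2K$ there is a set $Y$ of size $K$ disjoint from $X$. Now apply the bound to both terms of $\one_X = \one_{X \cup Y} - \one_Y$.
\end{proof}

\subsection{The seed length}\label{sec:seed}

\begin{proof}[Proof of the bound on $d$]
Let $m = n-k$. Split the seeds into $m$ blocks $B_1,\dots,B_m$, possibly empty, each of size at most $\ell = \lceil D/m \rceil$. Give each seed an independent uniform sign $z_s$, and let $Y_j(x) = \sum_{s \in B_j} z_s w_s(x)$. By~\eqref{eq:khintchine} we have $\E_z|Y_j(x)| \geq |B_j|/\sqrt{3\ell}$, so we can fix the signs so that
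\[
\sum_x \sum_j |Y_j(x)| \geq \frac{2^n D}{\sqrt{3\ell}} \enspace.
\]
Partition $\zo^n$ into at most $2^m$ classes according to the set $\{j : Y_j(x) \geq 0\}$. On each class $X$, Lemma~\ref{lem:cor} gives
\[
\sum_{x \in X} \sum_j |Y_j(x)|
= \sum_j \Big|\sum_{x \in X} Y_j(x)\Big|
\leq \sum_s |\ip{\one_X,w_s}|
\leq 2\eps D\,(|X| + 2K) \enspace.
\]
As $2^m K = 2^n$, these bounds add up to at most $6\eps D 2^n$. Therefore $\ell \geq 1/(108\eps^2) > 1$. This forces $D > m$, so $\ell < 2D/m$ and $D > m/(216\eps^2)$. Taking logarithms gives the bound.
\end{proof}

In particular $d > 12$, since $\eps \leq 2^{-10}$.

\subsection{The entropy}\label{sec:entropy}

\begin{proof}[Proof of the bound on $k$]
Fix a set $\Omega \seq \zo^n$ of size $L = 2K$, and extend vectors $z \in \pmo^\Omega$ by zero outside $\Omega$. Each such $z$ equals $\one_X - \one_{\Omega \setminus X}$ for some $X \seq \Omega$. By Lemma~\ref{lem:cor},
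\begin{equation}\label{eq:signs}
\E_s \cor_s(z) \leq 2\eps(L + 4K) = 6\eps L \qquad\text{for every } z \in \pmo^\Omega \enspace.
\end{equation}

First take $z = \one_\Omega$. By Markov's inequality there is a set $S$ of exactly $D/2$ seeds, each satisfying $\cor_s(\one_\Omega) \leq 12\eps L \leq L/2$. Let $h = \lceil t/2 \rceil$, and let $\C \seq \pmo^\Omega$ consist of the restrictions to $\Omega$ of the functions $w_T$ with $T \seq S$ and $|T| = h$. For distinct such sets $T,T'$, the symmetric difference $I$ is a non-empty subset of $S$ of size at most $2h \leq t+1$. Taking any $s \in I$,
\[
\sum_{x \in \Omega} w_T(x)w_{T'}(x) = \ip{\one_\Omega,w_I} \leq \cor_s(\one_\Omega) \leq L/2 \enspace.
\]
So $\C$ has relative distance at least $1/4$, and $|\C| = \binom{D/2}{h} \geq (D/2h)^h$.

Next take $z$ uniform. For $s \notin S$, each set $T \cup \{s\}$ has size $h+1 \leq t+1$, so
\[
\cor_s(z) \geq \max_{c \in \C} |\ip{z w_s, c}| \enspace.
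\]
The vector $z w_s$ is uniform in $\pmo^\Omega$, and thus $\E_z \cor_s(z) \geq L \cdot \Rad(\C)$. Half of the seeds lie outside $S$, so averaging~\eqref{eq:signs} over $z$ yields $\Rad(\C) \leq 12\eps$.

Finally, apply Theorem~\ref{thm:code} with $\gamma = 12\eps \leq 1/32$. Since $t/2 \leq h \leq t \leq 2^{d/2}$,
\[
\frac t2\Big(\frac d2 - 1\Big) \;\leq\; \log|\C| \;\leq\; 1 + 64\,(12\eps)^2 \cdot 2K \cdot \log(e) \;\leq\; 1 + 2^{15}\eps^2 K \enspace.
\]
As $d > 12$, the left-hand side is at least $1 + td/8$. Hence $K \geq td/(2^{18}\eps^2)$, which is the bound on $k$.
\end{proof}

\end{document}
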